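\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On polynomials with prescribed Galois group}
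\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\le S_n$ be any transitive group containing no transposition, $3$-cycle or double
transposition. We prove that, outside a hypersurface, the number of irreducible integer
polynomials of height at most $X$ with Galois group $G$ is $c(G)X^2+O(X^{2-\delta})$, where
$c(G)$ is an explicit convergent sum over number fields. This is the asymptotic predicted by
Batyrev and Manin for $(\bP^1)^n/G$. For polynomials whose root field is Galois we show that no
hypersurface need be removed, in every degree $n\ge5$ other than $6,8,10,12$. In particular we
obtain an asymptotic formula for abelian polynomials in all of these degrees. We also treat
decomposable forms, and monic polynomials ordered by root height. The proofs use the uniform
Bombieri--Lang theorem.
\end{abstract}

\maketitle

\section{Introduction}

Order the integer polynomials of degree $n$ by their box height $H$, the largest absolute value
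of a coefficient. By Hilbert's irreducibility theorem almost all of them have Galois group $S_n$,
and van der Waerden's conjectured bound for the number of exceptions is now a theorem of Bhargava
\cite{Bha}. The finer problem is to find, for each transitive $G\le S_n$, an asymptotic formula
for the number of polynomials with group $G$.

Precise answers have been confined to small degree. Chow and Dietmann \cite{CD} found the order of
magnitude for monic $D_4$-quartics. Xiao \cite{Xiao} showed that there are $X^{1+o(1)}$ monic
abelian cubics of height at most $X$. Their exact order is $X(\log X)^3$ by work of Wang and Xiao
(see \cite[\S1.1]{BP}), which corrects the power of the logarithm in the first version of
\cite{Xiao}. Bhattacharya and O'Desky \cite{BO} counted abelian cubics by root height, and an
asymptotic formula by box height for $D_4$-quartics, not necessarily monic, appears in \cite{D4}.

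In general degree there are upper bounds; see \cite{LOT} for cyclic groups of prime order and
\cite{Bha,LO,BP0} for regular groups. Very recently Ben-Porath \cite{BP} applied the uniform
Bombieri--Lang theorem of Alp\"oge et al.\ \cite{UBL} to the problem. Among other things he proved
that $O(X^7)$ monic polynomials have a given primitive group other than $A_n$ and $S_n$.

In this paper we prove asymptotic formulae. For $g\in S_n$ let $\ind(g)$ be $n$ minus the number
of cycles of $g$, and let $\ind(G)$ be the least value of $\ind(g)$ for $1\ne g\in G$. Thus
$\ind(G)\ge3$ means that $G$ contains no transposition, $3$-cycle or double transposition. This
holds for every regular group of order at least $5$. By theorems of Jordan it also holds for every
primitive group of degree $n\ge9$ other than $A_n$ and $S_n$ \cite[\S3.3]{DM}.

For a number field $K$ of degree $n$, let $\Delta_K$ be the absolute value of its discriminant and
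$\rho_K$ the residue of $\zeta_K$ at $1$. Give $K_\bR=K\otimes\bR$ the measure for which
$\mathcal O_K$ has covolume $\Delta_K^{1/2}$. For $d\ge1$ put
\begin{equation}\label{cK}
\begin{split}
I_d(K)&=\int_{K_\bR^d}H\big(N_{K/\bQ}(x_0+\alpha_1x_1+\dots+\alpha_dx_d)\big)^{-d-1}\,d\alpha,\\
c_d(K)&=\frac{2\,\rho_K\,I_d(K)}{(d+1)\,|\Aut K|\,\zeta_K(d+1)\,\Delta_K^{d/2}}.
\end{split}
\end{equation}
The integral depends on $K$ only through its signature. Let $c_d(G)=\sum_Kc_d(K)$, where $K$ runs
over the isomorphism classes of fields of degree $n$ whose Galois group, acting on the embeddings,
is conjugate to $G$.

Throughout, \emph{irreducible} means irreducible over $\bZ$, so that the coefficients are coprime.
Let $\N_G(X)$ be the number of irreducible $F=a_0x^n+\dots+a_n$ of degree $n$ with $H(F)\le X$ and
Galois group $G$. For a polynomial $P$ in the coefficients, let $\N_G(X;P)$ count those with
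$P(F)\ne0$.

\begin{theorem}\label{main}
Let $G\le S_n$ be transitive with $\ind(G)\ge3$. Then the series $c_1(G)$ converges. Moreover
there exist $\delta>0$ and a non-zero homogeneous $P_0\in\bZ[a_0,\dots,a_n]$ such that, for every
non-zero multiple $P$ of $P_0$,
\[\N_G(X;P)=c_1(G)X^2+O_P\big(X^{2-\delta}\big).\]
\end{theorem}

The constant is positive exactly when $G$ is a Galois group over $\bQ$. The polynomials counted
give rational points of the Fano variety $(\bP^1)^n/G$, which has Picard rank one, and $H^2$ is an
anticanonical height. So Theorem \ref{main} establishes the linear growth predicted by Batyrev and
Manin \cite{BM}, with a power saving. It also shows that each single $G$-field accounts for a
positive proportion of the count.

In general some hypersurface has to be removed. For $m\ge2$, almost all polynomials $g(x^5)$ with
$\deg g=m$ have the same Galois group $G$, with $\ind(G)=4$, and there are $\gg X^{m+1}$ of them.
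Our second result is that nothing has to be removed in the case which directly generalizes abelian
cubics.

\begin{theorem}\label{galois}
Let $G$ be any group of order $n\ge5$, with $n\ne6,8,10,12$, acting on itself by translation. Then
for some $\delta>0$ we have
\[\N_G(X)=c_1(G)X^2+O\big(X^{2-\delta}\big).\]
\end{theorem}

Summing over $G$, we find in each such degree that the irreducible polynomials with abelian root
field number $cX^2+O(X^{2-\delta})$ for some $c>0$. The same holds for those with Galois root
field.

Theorem \ref{main} is the case $d=1$ of a result on \emph{decomposable forms}, that is, forms of
degree $n$ in $x_0,\dots,x_d$ which are products of linear forms over $\bC$. They make up an
irreducible affine cone $\D$. The Galois group of an irreducible decomposable form is the group of
permutations induced on its linear factors.

\begin{theorem}\label{forms}
Let $G\le S_n$ be transitive with $d\cdot\ind(G)\ge3$. Then $c_d(G)$ converges, and there exist
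$\delta>0$ and a non-zero homogeneous $P_0\in\bQ[\D]$ with the following property. For every
non-zero multiple $P$ of $P_0$, the number of irreducible decomposable forms $F$ with Galois group
$G$, $H(F)\le X$ and $P(F)\ne0$ is
\[c_d(G)X^{d+1}+O_P\big(X^{d+1-\delta}\big).\]
\end{theorem}

For ternary forms this covers every group without a transposition, including $C_3$ and $A_n$.

For monic $F=x^n+a_1x^{n-1}+\dots+a_n$ we use the root height
$H_{\rm rt}(F)=\max_i|a_i|^{1/i}$ of \cite{BO}. Put
\[c_{\rm rt}(K)=\frac{\vol\{\alpha\in K_\bR:H_{\rm rt}(N_{K/\bQ}(x-\alpha))\le1\}}
{|\Aut K|\,\Delta_K^{1/2}},\qquad c_{\rm rt}(G)=\sum_Kc_{\rm rt}(K).\]

\begin{theorem}\label{monic}
Let $G\le S_n$ be transitive with $\ind(G)\ge3$. Then $c_{\rm rt}(G)$ converges, and there exist
$\delta>0$ and a non-zero $P_0\in\bZ[a_1,\dots,a_n]$ with the following property. For every
non-zero multiple $P$ of $P_0$, the number of monic $F$ with Galois group $G$,
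$H_{\rm rt}(F)\le X$ and $P(F)\ne0$ is $c_{\rm rt}(G)X^n+O_P(X^{n-\delta})$.
\end{theorem}

The hypothesis $\ind(G)\ge3$ cannot be weakened to $\ind(G)\ge2$, since $c_{\rm rt}(C_3)$
diverges. Two problems are not settled here: polynomials in one variable with $\ind(G)=2$, which
includes $A_n$, and monic polynomials ordered by box height.

Our strategy is to count field by field, as in the work of Schmidt, Gao and Widmer on points of
fixed degree (see \cite{Wid}). This handles fields whose discriminant is at most a small power of
$X$. The discriminant can however be as large as $X^{2n-2}$, and the difficulty is to show that
all the remaining fields together contribute less than the main term by a power of $X$. We do this
by treating the product of the ramified primes as an extra coordinate. The condition on $\ind(G)$
makes the singularities of the quotient terminal, and this leaves room to weight the volume form
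by a negative power of the new coordinate. The relation between quotient singularities and the
distribution of number fields was proposed by Yasuda \cite{Yas}. To pass from differential forms
to point counts we adapt Ben-Porath's method of slices and auxiliary variables \cite{BP}. Theorem
\ref{galois} requires in addition a bound for the Fujita invariants of subvarieties of
$(\bP^1)^n/G$. We obtain it by finding, on a minimal model, a complete curve along which one root
is constant.

The paper is organized as follows. Section \ref{sec count} contains the general counting result,
and Section \ref{sec ram} applies it to fields of large discriminant. In Section \ref{sec field}
we count in a single field and prove Theorems \ref{main}, \ref{forms} and \ref{monic}. Theorem
\ref{galois} is proved in Section \ref{sec galois}.

\section{Counting integral points by means of a volume element}\label{sec count}

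We use the uniform Bombieri--Lang theorem \cite{UBL}, whose proof is given in Lean, only through
the following consequence.

\begin{theorem}[{\cite[Proposition 3.6]{BP}}]\label{BL}
Let $Y$ be a geometrically irreducible affine variety over $\bQ$, and let $\pi:Y\to\bA^s$ be a
finite morphism over $\bQ$. Let $1\le k<\dim Y$, and let $\psi:Y\to\bA^k$ be a dominant map given
by $k$ integral linear forms in the coordinates of $\pi$. Suppose that the geometric generic fibre
of $\psi$ is irreducible and of general type. Then there is a proper closed subset $E\subset Y$
such that the number of rational points of $\psi^{-1}(b)\setminus E$ is bounded independently of
$b\in\bZ^k$.
\end{theorem}

By a \emph{valuation} of a geometrically irreducible variety $Y$ we mean $v=b\ord_E$, where
$b\ge0$ is an integer and $E$ is a prime divisor on a smooth model of $Y_\bC$. A \emph{volume
element} $\omega$ is a formal $m$-th root of a non-zero rational $m$-canonical form. We put
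\[A_\omega(b\ord_E)=b\,(1+\ord_E\omega),\]
and use the same formula when $b$ is rational. Then
$A_{\phi^t\omega}(v)=A_\omega(v)+t\,v(\phi)$ for a non-zero function $\phi$ and $t\in\bQ$. Under
a dominant map, valuations restrict to valuations. We need three standard facts.
\begin{enumerate}
\item[(V1)] If $\omega=dy_1\wedge\dots\wedge dy_r$, then $A_\omega(v)\ge\sum_iv(y_i)$.
\item[(V2)] If $Y'\to Y$ is dominant and generically finite, and $v$ restricts to $v_0$, then
$A_\omega(v)=A_\omega(v_0)$.
\item[(V3)] Let $v$ be a valuation of $Y\times\bA^m$ with restriction $v_0$ to $Y$, and put
$du=du_1\wedge\dots\wedge du_m$. Then $A_{\omega\wedge du}(v)\ge A_\omega(v_0)+\sum_jv(u_j)$. If
$v\ne0$, $v_0=0$ and all $v(u_j)\ge0$, then $A_{\omega\wedge du}(v)\ge1$.
\end{enumerate}
Here (V1) says that a wedge of logarithmic differentials has at most simple poles, and (V2) is the
Hurwitz formula. For (V3), write $\omega=\phi\bigwedge_idy_i/y_i$ in local coordinates adapted to
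$v_0$, so that $A_\omega(v_0)=v(\phi)$, and apply (V1). The last assertion holds because
$\omega\wedge du$ is then regular at the generic point of the centre of $v$.

\begin{proposition}\label{count}
Let $Y$ be geometrically irreducible over $\bQ$. Let $\phi_1,\dots,\phi_s\in\bQ(Y)$ contain a
transcendence basis, let $w_1,\dots,w_s$ be positive rationals, and put
\[h(v)=\max\{0,-v(\phi_1)/w_1,\dots,-v(\phi_s)/w_s\}.\]
Suppose that $t\ge0$ and that $\omega$ is a volume element such that, for all valuations $v\ne0$,
\begin{equation}\label{hyp}
A_\omega(v)\ge1\ \text{ if }h(v)=0,\qquad A_\omega(v)\ge-t\,h(v)\ \text{ if }h(v)>0.
\end{equation}
Then for every $\ep>0$ there is a dense open $U\subset Y$ such that
\[\#\{y\in U(\bQ):\phi_i(y)\in\bZ,\ |\phi_i(y)|\le X^{w_i}\text{ for all }i\}\ll X^{t+\ep}.\]
\end{proposition}

\begin{proof}
Replacing $\phi_i,X,t$ by $\phi_i^{b/w_i},X^b,t/b$ for a suitable integer $b$, we may assume that
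all $w_i=1$. Fix an integer $k\ge t+2$. Let $l$ be a large integer and put
$m=\lfloor l(k-t)\rfloor-2$, so that $m\ge k$. On $Y'=Y\times\bA^m$ consider the functions
$\phi_1,\dots,\phi_s,u_1^l,\dots,u_m^l$ and the volume element $\omega'=\omega\wedge du$. The
largest pole order of these functions at $v$ is the integer
\[h'(v)=\max\{h(v_0),-l\,v(u_1),\dots,-l\,v(u_m)\}.\]
We claim that
\begin{equation}\label{eff}
A_{\omega'}(v)+(k-1/l)\,h'(v)\ge1\qquad\text{for all }v\ne0.
\end{equation}
If some $v(u_j)<0$, then $h'(v)\ge l$, and (V3) gives $A_{\omega'}(v)\ge-(t+m/l)h'(v)$. The left
side of \eqref{eff} is then at least $h'(v)/l\ge1$. If all $v(u_j)\ge0$ and $h'(v)\ge1$, we use
$A_{\omega'}(v)\ge-t\,h'(v)$ and $k-1/l-t\ge1$. If $h'(v)=0$, the claim follows from \eqref{hyp}
and (V3).

Take a smooth projective model $W$ of $Y'$ on which $(1:\phi_i:u_j^l)$ is a morphism, and let $M$
be the pull-back of the hyperplane at infinity. The morphism is generically finite, so $M$ is big.
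By \eqref{eff} the class $K_W+(k-1/l)M$ is $\bQ$-effective, so $K_W+kM$ is big. Since $k<\dim W$,
Bertini's theorem and adjunction show that the pull-back of the intersection of $k$ general
hyperplanes is smooth, irreducible and of general type. We may therefore choose $k$ integral
linear forms in the $\phi_i,u_j^l$ whose geometric generic fibre has these properties.

Apply Theorem \ref{BL} to the spectrum of the integral closure of $\bQ[\phi_i,u_j^l]$ in
$\bQ(Y')$. Consider the pairs $(y,u)$ with $\phi_i(y)\in\bZ\cap[-X,X]$, $u\in\bZ^m$ and
$|u_j|\le X^{1/l}$. Each linear form takes $O(X)$ values on them. Hence only $O(X^k)$ of these
pairs lie outside a certain proper closed subset $E\subset Y'$.

Let $U\subset Y$ be a dense open set over which $E$ contains no fibre. For $y\in U(\bQ)$ the fibre
of $E$ lies in a hypersurface of bounded degree, so for large $X$ there are $\gg X^{m/l}$ choices
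of $u$ with $(y,u)\notin E$. The number of $y$ is therefore $O(X^{k-m/l})$, and $k-m/l<t+3/l$.
\end{proof}

\begin{corollary}\label{proj}
Let $Y$ be smooth, projective and geometrically irreducible over $\bQ$. Let $f:Y\to\bP^n$ be
generically finite onto its image, and put $L=f^*\mathcal O(1)$. Suppose that $K_Y+tL$ is big for
a rational $t\ge1$. Then for every $\ep>0$ there is a dense open subset of $Y$ containing
$O(X^{t+\ep})$ rational points $y$ for which $f(y)$ has height at most $X$.
\end{corollary}

\begin{proof}
Write $f=(1:f_1:\dots:f_n)$, after permuting coordinates if necessary. Put $f_0=1$ and
$\nu(v)=-\min_iv(f_i)$. A section of a multiple of $K_Y+tL$ gives a volume element $\omega_0$ with
$A_{\omega_0}(v)\ge1-t\nu(v)$ for all $v\ne0$.

On $Y\times\bA^1$, with coordinate $c$, take the functions $cf_i$ with weight $1$, and take
$\omega=c^{t-1}\omega_0\wedge dc$. By (V3) we have $A_\omega(v)\ge t\min_iv(cf_i)$, with an extra
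$1$ on the right if $v_0\ne0$. If $v\ne0$, $v_0=0$ and $v(c)\ge0$, then $A_\omega(v)\ge1$ because
$t\ge1$. So \eqref{hyp} holds.

Over a dense open subset of $Y$, the exceptional set of Proposition \ref{count} meets each fibre
in at most $J$ points, for some $J$. One of the first $J+1$ multiples of a primitive vector
representing $f(y)$ therefore avoids it, and the result follows.
\end{proof}

\section{Forms with large ramification}\label{sec ram}

We treat two cases together. Case (F) is the setting of Theorem \ref{forms}, and there we put
$a=d+1$. Case (M) is the setting of Theorem \ref{monic}. There we put $a=n$ and $d=1$, we write
$\D$ for the space of monic polynomials, and height means root height. Let $Q(F)$ be the product
of the primes that ramify in the splitting field of $F$.

\begin{proposition}\label{tail}
There is $\kappa>0$ with the following property. For every rational $0<\beta<1$ there is a
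non-zero $P_\beta\in\bQ[\D]$, homogeneous in case \textup{(F)}, such that the number of $F$ with
Galois group $G$, height at most $X$, $P_\beta(F)\ne0$ and $Q(F)>X^\beta$ is
$O(X^{a-\kappa\beta/2})$.
\end{proposition}

In case (F) write
\[F=c\prod_{i=1}^n(x_0+\alpha_{i1}x_1+\dots+\alpha_{id}x_d),\qquad
\omega=c^d\,dc\wedge\bigwedge_{i,j}d\alpha_{ij}.\]
Let $z_1,\dots,z_N$ be the products $c\prod_i\alpha_{i,j(i)}$, where $0\le j(i)\le d$ and
$\alpha_{i0}=1$, and give each coefficient of $F$ weight $1$. In case (M) write
$F=\prod_i(x-z_i)$ and $\omega=\bigwedge_idz_i$, and give $a_i$ weight $i$.

In both cases $G$ permutes the factors of $F$, and hence the $z_l$. Let $Y$ be the quotient by $G$
of the affine space with coordinates $(c,\alpha_{ij})$, or $(z_i)$ respectively. Since $G$
preserves $\omega$ up to sign, $\omega$ is a volume element on $Y$. The map $Y\to\D$ is dominant
and generically finite.

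Let $\phi_1,\dots,\phi_s$ be the non-zero coefficients, with respect to indeterminates $T_l$, of
\[\prod_{\substack{g,g'\in G\\ g\ne g'}}\ \sum_lT_l\,(gz_l-g'z_l).\]
They are $G$-invariant forms of degree $e=|G|(|G|-1)$ in the $z_l$, with integer coefficients.
They vanish simultaneously exactly where the vector $(z_l)$ is fixed by some $g\ne1$.

Given a valuation $v$ of $Y$, extend it to $\bC(z_1,\dots,z_N)$ and put
\[\mu(v)=\min_lv(z_l),\qquad v(\phi)=\min_jv(\phi_j)\ge e\mu(v).\]
Then $\mu(v)$ is the least value, over the coefficients of $F$, of the valuation divided by the
weight. This is Gauss's lemma in case (F), and follows from the Newton polygon in case (M).

\begin{lemma}\label{terminal}
There is a rational $0<\kappa\le a/e$ such that every valuation $v$ of $Y$ satisfies
\begin{align}
A_\omega(v)&\ge a\mu(v)+\kappa\big(v(\phi)-e\mu(v)\big),\label{t1}\\
A_\omega(v)&\ge1+\kappa\,v(\phi)\qquad\text{if }v\ne0\text{ and }\mu(v)\ge0.\label{t2}
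\end{align}
\end{lemma}

\begin{proof}
We may assume that $v=\ord_E$, and by (V2) we may compute with its extension. Choose $c'$ among
the $z_l$ with $v(c')=\mu(v)$. In case (F) we do so by taking, for each $i$, the least $j$ that
minimizes $v(\alpha_{ij})$. Let $y=(y_1,y_2,\dots)$ be the coordinates of the corresponding
standard chart of $(\bP^d)^n$ in case (F), or of $\bP^{n-1}$ in case (M). Then $v(y_i)\ge0$ for
all $i$, and
\[\omega=\pm\,c'^{\,a}\,\frac{dc'}{c'}\wedge dy,\qquad\phi_1=c'^{\,e}\,\psi(y),\]
where $\psi$ is a non-zero polynomial. Choose a rational $0<\kappa_0\le a/e$ which is at most the
log canonical threshold of $\psi$ in each of the finitely many charts. Then (V3) gives
\begin{equation}\label{t3}
A_\omega(v)\ge a\mu(v)+\kappa_0v(\psi)\ge a\mu(v)+\kappa_0\big(v(\phi)-e\mu(v)\big).
\end{equation}
This proves \eqref{t1} for any $\kappa\le\kappa_0$.

Now suppose that $\mu(v)\ge0$. We claim that $A_\omega(v)\ge1$, and that $A_\omega(v)\ge3/2$ if
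$v(\phi)>0$. This is the Reid--Tai argument \cite{Reid}. In case (F) the number $\mu(v)$ is an
integer, and if it is positive then $A_\omega(v)\ge2$ by \eqref{t3}. So in case (F) we may assume
that $\mu(v)=0$. Then $v$ has a centre on a smooth chart on which $\omega$ has no zeros or poles,
with coordinates $(c',y)$ in case (F) and $(z_i)$ in case (M). Let $m$ be the ramification index
of $v$ in $\bC(z_1,\dots,z_N)$.

If $m=1$, then $A_\omega(v)$ is at least the codimension of the centre, by (V1). If also
$v(\phi)>0$, the centre lies in the fixed locus of some $g\ne1$, which has codimension at least
$d\ind(g)\ge3$.

If $m>1$, let $g$ generate the inertia group. Since $g$ preserves $v$, it permutes the coordinates
$y$, respectively $z$, as $d$ copies of its action on $\{1,\dots,n\}$. Make a linear change to
eigencoordinates. Suppose that $g$ multiplies a uniformizer by the primitive $m$-th root of unity
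$\zeta$, to first order. Then a coordinate with eigenvalue $\zeta^b$, where $0\le b<m$, has
valuation at least $b/m$. There are $d\ind(g)$ eigenvalues different from $1$, and they are stable
under inversion. So (V1) gives $A_\omega(v)\ge d\ind(g)/2\ge3/2$. This proves the claim.

By \eqref{t3} we also have $A_\omega(v)\ge\kappa_0v(\phi)$. When $v(\phi)>0$, add one third of
this inequality to two thirds of $A_\omega(v)\ge3/2$. We obtain \eqref{t2} with
$\kappa=\kappa_0/3$.
\end{proof}

\subsection{Proof of Proposition \ref{tail}}
Let $q$ be the coordinate on $\bA^1$. Let $Y'$ be either $Y\times\bA^1$, or a geometrically
irreducible hypersurface in it which dominates $Y$ and is different from $\{q=0\}$. Put
\[\omega'=q^{-\kappa}\,\omega\wedge\frac{dq}q\qquad\text{or}\qquad\omega'=q^{-\kappa}\omega\]
respectively. We apply Proposition \ref{count} on $Y'$ to the following functions: the
coefficients of $F$ with their weights, the $\phi_j/q$ with weight $e-\beta$, and $q$ with weight
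$e$.

Let $v\ne0$ be a valuation of $Y'$ with restriction $v_0$ to $Y$, and write $h=h(v)$ and
$\mu=\mu(v_0)$. By (V2) or (V3), and by the definition of $h$,
\[A_{\omega'}(v)\ge A_\omega(v_0)-\kappa\,v(q),\qquad
v(q)\le v_0(\phi)+(e-\beta)h,\qquad\mu\ge-h.\]
Hence \eqref{t1} gives
\[A_{\omega'}(v)\ge(a-\kappa e)\mu-\kappa(e-\beta)h\ge-(a-\kappa\beta)h.\]
Suppose that $h=0$. If $v_0\ne0$, then \eqref{t2} gives $A_{\omega'}(v)\ge1$. If $v_0=0$, then
$Y'=Y\times\bA^1$ and $v(q)=0$, and (V3) gives the same bound. Thus \eqref{hyp} holds with
$t=a-\kappa\beta$.

We use this with $\ep=\kappa\beta/2$, first on $Y\times\bA^1$, and then on those components of the
exceptional set which are hypersurfaces as above. A component which is not geometrically
irreducible has no dense set of rational points. So the rational points with $q\ne0$ that remain
lie over a proper closed subset of $Y$, and hence over the zero set of some non-zero
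$P_\beta\in\bQ[\D]$. In case (F) we include the coefficient of $x_0^n$ as a factor of $P_\beta$.

Now let $F$ be as in the proposition; for the moment its coefficients need not be coprime. Label
its factors so that the Galois action is through $G$. This gives a point $y\in Y(\bQ)$. The numbers
$z_l$ are algebraic integers, by Gauss's lemma in case (F), and they are $O(X)$. So the $\phi_j(y)$
are rational integers of size $O(X^e)$, and they are not all zero.

If a prime $p$ ramifies, a non-trivial element $g$ of the inertia group of a prime
$\mathfrak P\mid p$ satisfies $gz_l\equiv z_l\pmod{\mathfrak P}$ for all $l$. Hence $Q(F)$ divides
every $\phi_j(y)$. At the point $(y,Q(F))$ all our functions are therefore integers, with
$\phi_j/q\ll X^{e-\beta}$ and $q\ll X^e$. The required bound follows.

Finally, in case (F) let $P'$ be a non-zero homogeneous part of $P_\beta$. If $P'(F)\ne0$, then
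$P_\beta(jF)\ne0$ for some $1\le j\le\deg P_\beta+1$, and $Q(jF)=Q(F)$. We may therefore replace
$P_\beta$ by $P'$. \qed

\section{Counting forms with a given root field}\label{sec field}

We need Schanuel's theorem \cite{Scha} for the box height, with polynomial dependence on the
field. We keep the notation of cases (F) and (M).

\begin{lemma}\label{lattice}
Let $\R\subset\bR^m$ be bounded and semi-algebraic, and let $\Lambda$ be a lattice whose non-zero
vectors have length at least $1$. Then for $t>0$
\[\#(\Lambda\cap t\R)=\frac{\vol\R}{\det\Lambda}\,t^m+O_\R\big(1+t^{m-1}\big).\]
A non-zero polynomial of degree at most $D$ vanishes at $O_{\R,D}(1+t^{m-1})$ of these points.
\end{lemma}

\begin{proof}
The first assertion is a special case of \cite[Theorem 1.3]{BW}. For the second, note that the
points have coordinates $O(t)$ in a reduced basis of $\Lambda$.
\end{proof}

The \emph{root field} of an irreducible $F$ is the field of definition of one of its linear
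factors, taken up to scalars. Write $c(K)$ for $c_d(K)$ in case (F) and for $c_{\rm rt}(K)$ in
case (M).

\begin{proposition}\label{field}
Let $P\in\bQ[\D]$ be non-zero and vanish at all $F$ with a repeated factor. For every field $K$ of
degree $n$ and every $X\ge1$, the number of irreducible $F$ with root field isomorphic to $K$,
height at most $X$ and $P(F)\ne0$ is
\[c(K)X^a+O_P\big(\Delta_KX^{a-1/n}\big).\]
\end{proposition}

\begin{proof}
In case (M), apply Lemma \ref{lattice} to $\mathcal O_K$. Each polynomial counted has exactly
$|\Aut K|$ roots in $K$.

Now consider case (F). For $z\in K_\bR^{d+1}$ put $F_z=N_{K/\bQ}(z_0x_0+\dots+z_dx_d)$, and for
each of the $n$ embeddings $\sigma$ put $\|z\|_\sigma=\max_j|\sigma z_j|$. Then
$H(F_z)\asymp\prod_\sigma\|z\|_\sigma$. If $z\in K^{d+1}$ generates the fractional ideal $\fa$,
then $F_z/N\fa$ has coprime integer coefficients. Each pair $\pm F$ of irreducible forms with root
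field $K$ arises in this way from exactly $|\Aut K|$ points of $\bP^d(K)$. The remaining points of
$\bP^d(K)$ give forms with a repeated factor.

Let $\T$ be the group of elements of $K_\bR$ of norm $1$ whose components are real and positive.
Fix a compact semi-algebraic neighbourhood $\mathcal C$ of $1$ in $\T$, depending only on the
signature, and normalize Haar measure so that $\mathcal C$ has measure $1$. When $F_z\ne0$, let
$\tau(z)\in\T$ be proportional to $(\|z\|_\sigma)_\sigma$. The set
\[\R=\{z:0<H(F_z)\le1,\ \tau(z)\in\mathcal C\}\]
is bounded and semi-algebraic. Let $\Gamma\subset\T$ be the lattice formed by the absolute values
of the units, and let $R$ be its covolume. Let $h_K$ be the class number and $w_K$ the number of
roots of unity. The classical upper bound for $\rho_K$ gives $h_KR\ll\Delta_K$.

For a fractional ideal $\fb$ and $u\in\T$ put $\Lambda_u=u\,(N\fb)^{-1/n}\fb$. This lattice has
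covolume $\Delta_K^{1/2}$. Each of its non-zero vectors has norm at least $1$ in absolute value,
and hence length at least $1$. By unfolding, the number of unit orbits of non-zero
$z\in\fb^{d+1}$ with $H(F_z)\le B\,N\fb$ is
\begin{equation}\label{unfold}
\frac1{w_K}\int_{\T/\Gamma}\#\big(\Lambda_u^{d+1}\cap B^{1/n}\R\big)\,du
=\frac{R\,\vol\R}{w_K\Delta_K^{(d+1)/2}}\,B^{d+1}+O\big(R\,B^{d+1-1/n}\big).
\end{equation}
This holds for all $B>0$, since the left side vanishes when $B$ is small.

Take $\fb=\fa\fc$ and $B=X/N\fc$. Multiply by the M\"obius function of $\fc$, and sum over
integral ideals $\fc$ and over representatives $\fa$ of the ideal classes. Since
$\zeta_K(d+1-1/n)\le\zeta(3/2)^n$, the number of points of $\bP^d(K)$ whose form has height at
most $X$ is
\[\frac{h_KR\,\vol\R}{w_K\zeta_K(d+1)\Delta_K^{(d+1)/2}}\,X^{d+1}
+O\big(\Delta_KX^{d+1-1/n}\big).\]
The form $F_z/N\fa$ equals $F_\lambda$, where $\lambda\in\Lambda_u^{d+1}$ corresponds to $z$ and
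$\fb=\fa$. Moreover $P(F_\lambda)P(-F_\lambda)$ is a non-zero polynomial in $\lambda$. By the
second part of Lemma \ref{lattice} and the same unfolding, the points at which it vanishes are
absorbed by the error term.

It remains to identify the constant. For any translate $\mathcal C'$ of $\mathcal C$, the set of
$s\in K_\bR^\times$ with $|Ns|\le B$ and $\tau(s)\in\mathcal C'$ has volume $V_0B$, for a constant
$V_0$. Substituting $z=s(1,\alpha)$ gives $\vol\R=V_0I_d(K)/(d+1)$. The analogue of \eqref{unfold}
with $d=0$ counts ideals of bounded norm, and shows that $\rho_K=h_KRV_0/(w_K\Delta_K^{1/2})$.
Multiplying by $2/|\Aut K|$, we obtain \eqref{cK}.
\end{proof}

\subsection{Proof of Theorems \ref{main}, \ref{forms} and \ref{monic}}
Let $S(B)$ be the sum of $c(K)$ over the fields with group $G$ for which the product of the
ramified primes is at most $B$. Such fields have $\Delta_K\ll B^{n-1}$. By Schmidt \cite{Sch}
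there are $O(D^{(n+2)/4})$ fields of degree $n$ with $\Delta_K\le D$. Hence the sum of $\Delta_K$
over the fields in $S(B)$ is $O(B^{n^2})$.

Put $\beta=1/(2n^3)$. Let $P_0$ be the product of $P_\beta$, $P_{\beta/2}$ and a non-zero
polynomial, homogeneous in case (F), which vanishes at all $F$ with a repeated factor. Let $P$ be a
non-zero multiple of $P_0$, and let $\N(X)$ be the quantity to be estimated. Propositions
\ref{tail} and \ref{field} give
\[\N(X)=S(X^\gamma)X^a+O_P\big(X^{a-\delta}\big)\qquad\text{for both }\gamma=\beta
\text{ and }\gamma=\beta/2,\]
where $\delta=\min\{1/(2n),\kappa\beta/4\}$. Comparing the two formulae shows that
$S(B^2)-S(B)\ll B^{-2\delta/\beta}$ for $B\ge2$. Summing this over $B,B^2,B^4,\dots$, we find that
$S(\infty)$ is finite and that $S(\infty)-S(X^{\beta/2})\ll X^{-\delta}$. This proves Theorems
\ref{forms} and \ref{monic}, and Theorem \ref{main} is the case $d=1$ of the former. \qed

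\section{Counting Galois polynomials by box height}\label{sec galois}

In this section $G$ and $n$ are as in Theorem \ref{galois}. A \emph{$G$-point} is a rational point
of $(\bP^1)^n/G$ given by the suitably labelled roots of a polynomial with Galois group $G$.

Let $Y$ be a subvariety of $(\bP^1)^n/G$. On a smooth projective model of $Y$ the coefficients
define a morphism $f$ to $\bP^n$, and $L=f^*\mathcal O(1)$ is big and base point free. The
\emph{Fujita invariant} $a(Y)$ is the least $t$ for which $K+tL$ is pseudo-effective, where $K$ is
the canonical class of the model. It does not depend on the model.

\begin{proposition}\label{fujita}
Let $Y\subsetneq(\bP^1)^n/G$ be an irreducible closed subvariety of positive dimension in which
the $G$-points are dense. Then $a(Y)<2$.
\end{proposition}

Suppose to the contrary that $a=a(Y)\ge2$. Since $Y$ has dense rational points, it is
geometrically irreducible, and its function field $k$ embeds in $\bR$. Over a smooth dense open
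subset of $Y$, the preimage of $Y$ in $(\bP^1)^n$ is a $G$-torsor. It is connected, because its
fibre over a $G$-point is connected. Hence the roots $\alpha_1,\dots,\alpha_n$ of the generic
polynomial of $Y$ generate a Galois extension $\tilde k/k$ with group $G$.

As is usual in the geometry of Manin's conjecture \cite{LST}, we pass to a fibre on which $K+aL$
is rigid. The number $a$ is rational and $K+aL$ is $\bQ$-effective, by \cite{BCHM} and
\cite[Theorem 2.16]{HTT}. It is not big. Its Iitaka fibration is defined over $\bQ$, and
corresponds to a subfield $k_0$ which is algebraically closed in $k$. Fix an embedding
$k_0\subset\bC$, and let $Z$ be a smooth projective model over $\bC$ of the generic fibre. Then
$K_Z+aL$ has Iitaka dimension $0$, and $r=\dim Z$ satisfies $1\le r<n$.

Call $S\subset\{1,\dots,n\}$ a \emph{basis} if $(\alpha_i)_{i\in S}$ is a transcendence basis of
$\tilde k/k_0$. The bases have size $r$ and are permuted by $G$. Since $G$ is transitive, no root
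is constant on $Z$.

\begin{lemma}\label{notline}
We have $r\ge2$.
\end{lemma}

\begin{proof}
If $r=1$, then $\deg(K_Z+aL)=0$, so $Z=\bP^1$ and $\deg L=1$. Thus $Z$ is a pencil of polynomials
with no constant root, and $\bC(Z)(\alpha_1)=\bC(\alpha_1)$ has degree $n$ over $\bC(Z)$. As
$[\tilde k:k]=n$, it follows that $\tilde k=k_0(\alpha_1)$. Hence
$G\subset\PGL_2(k_0)\subset\PGL_2(\bR)$, and $G$ is cyclic or dihedral.

An element of order $m$ has $\operatorname{tr}^2/\det=2+\zeta+\zeta^{-1}$ for a primitive $m$-th
root of unity $\zeta$. This number lies in $k_0\cap\overline\bQ=\bQ$, so $m\in\{1,2,3,4,6\}$.
Therefore $n\in\{1,2,3,4,6,8,12\}$, contrary to our hypothesis.
\end{proof}

The next lemma reduces the problem to combinatorics. The essential point is the equality $h_1=0$.
We write $h(S)=\sum_{i\in S}h_i$.

\begin{lemma}\label{curve}
There are numbers $h_1,\dots,h_n\ge0$, with $h_1=0$ and $\ell=\sum_ih_i>0$, and a finite set
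$\mathcal B$ with the following properties. To each $B\in\mathcal B$ are attached a number
$w_B\ge0$, a cyclic subgroup $I_B\le G$ of order $e_B\ge2$, and an integer $A_B(S)\ge1$ for every
basis $S$. Call two distinct elements of one $I_B$-orbit a \emph{$B$-pair}. Then:
\begin{enumerate}[\rm(i)]
\item $a\ell\le2h(S)+\sum_B\big(e_B-A_B(S)\big)w_B$ for every basis $S$;
\item for $i\ne j$, the sum of the $w_B$ for which $\{i,j\}$ is a $B$-pair is at most $h_i+h_j$;
\item $A_B(S)$ is at least the number of $B$-pairs in $S$;
\item if $A_B(S)=1$ and $S$ contains a $B$-pair, then replacing each of the other elements of $S$
by any element of its $I_B$-orbit yields a basis.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N>2a$, let $L_1,\dots,L_N$ be the pull-backs to $Z$ of general hyperplanes, and put
$\Theta=(a/N)\sum_iL_i$. The pair $(Z,\Theta)$ is terminal and $\Theta$ is big. By \cite{BCHM} and
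the base point free theorem, a $(K_Z+\Theta)$-minimal model program ends with a projective variety
$W$ on which $K_W+\Theta_W$ is semi-ample, and hence $\bQ$-linearly trivial.

The contracted divisors lie in the unique effective $\bQ$-divisor equivalent to $K_Z+aL$, so none
of them is a component of $\Theta$. Hence $(W,\Theta_W)$ is terminal \cite[Corollary 3.43]{KM}. In
particular $W$ is smooth in codimension $2$, and $\Theta_W$ has multiplicity less than $1$ along
every subvariety of codimension $2$. Along a subvariety of the base locus of the linear system
defining $f$, this multiplicity would be at least $a$. So that base locus has codimension at least
$3$ in $W$.

Let $\pi:\widetilde W\to W$ be the normalization in $\bC(W)(\alpha_1,\dots,\alpha_n)$. It is a
Galois cover whose group is a subgroup of $G$. Choose an open set $W^\circ\subset W$, with
complement of codimension at least $2$, such that $W^\circ$ and
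$\widetilde W^\circ=\pi^{-1}(W^\circ)$ are smooth, and $f$ and the $\alpha_i$ are morphisms on
them. Put $H_i=\alpha_i^*\mathcal O(1)$, so that $\pi^*K_W\sim_\bQ-a\sum_iH_i$ on
$\widetilde W^\circ$.

Let $\mathcal B$ be the set of prime ramification divisors of $\pi$, and let $I_B$ be the inertia
group of $B$. For a basis $S$, let $J_S$ be the Jacobian divisor of
$(\alpha_i)_{i\in S}:\widetilde W^\circ\to(\bP^1)^r$, and put $A_B(S)=1+\ord_BJ_S$. The Hurwitz
formula gives
\begin{equation}\label{hurwitz}
a\sum_iH_i\sim_\bQ2\sum_{i\in S}H_i+\sum_B(e_B-1)B-J_S.
\end{equation}

For $p\in\bC$, let $W_p\subset W$ be the member of the linear system which expresses that $p$ is a
root. Any $n+1$ of these members span the system. So for general $p$, the divisor $W_p$ contains no
component of $W\setminus W^\circ$ of codimension $2$, and $W_p\setminus W^\circ$ has dimension at
most $r-3$.

Take a component of the divisor $\{\alpha_1=p\}$ in $\widetilde W^\circ$, and cut its closure in
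$\widetilde W$ by $r-2$ general very ample divisors. We obtain a complete irreducible curve
$C\subset\widetilde W^\circ$ on which $\alpha_1$ is constant. It lies in none of the finitely many
divisors $B$, $J_S$ and $\{\alpha_i=\alpha_j\}$. Put $h_i=H_i\cdot C$ and $w_B=B\cdot C$. Then
$h_1=0$, and $\ell>0$ because $C\not\subset J_S$. Intersecting \eqref{hurwitz} with $C$ gives (i).
The divisor $\{\alpha_i=\alpha_j\}$ has class $H_i+H_j$ and contains every $B$ for which $\{i,j\}$
is a $B$-pair, which gives (ii).

Near a general point of $B$, choose analytic coordinates $(t,y)$ in which $I_B$ acts by
$t\mapsto\zeta t$. After a M\"obius transformation all the roots are finite there, and the roots
in one orbit are $\xi(\zeta^bt,y)$ for a holomorphic function $\xi$. By Vandermonde's determinant,
any $m+1$ of them can be replaced, through an invertible linear change with constant coefficients,
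by functions divisible by $1,t,\dots,t^m$. Now (iii) follows as in (V1).

Finally, if $\{i,i'\}$ is a $B$-pair, then $d\alpha_i-d\alpha_{i'}$ is a multiple of $dt$ at this
point. In the situation of (iv), the $d\alpha_i$ with $i\in S$ are independent there, and the two
belonging to the pair already have $dt$ in their span. This proves (iv).
\end{proof}

\subsection{Proof of Proposition \ref{fujita}}
Let $S$ be a basis containing $1$. Since $G$ acts freely, every $I_B$-orbit has $e_B$ elements.
Suppose that the orbit of $1$ has $m_B$ elements in $S$. By (iii) we have
$A_B(S)\ge\max\{1,\binom{m_B}2\}$. Hence $A_B(S)\ge m_B$, unless $m_B=2$ and $A_B(S)=1$. In that
case we call $B$ \emph{bad} for $S$, and we call the element $j\in S$ for which $\{1,j\}$ is a
$B$-pair its \emph{partner}.

Applying (ii) to the pairs $\{1,j\}$ with $j\notin S$ gives $\sum_B(e_B-m_B)w_B\le\ell-h(S)$.
Since $a\ge2$, it follows from (i) that
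\begin{equation}\label{key}
\ell-h(S)\le\sum_{B\text{ bad for }S}w_B\qquad\text{for every basis }S\ni1.
\end{equation}

Choose a basis $S$ with $h(S)$ minimal. As $h_1=0$, the exchange property allows us to assume that
$1\in S$. Comparison with the average over the translates of $S$ shows that $h(S)\le r\ell/n$. By
(ii), the right side of \eqref{key} is at most $h(S)$. Therefore $r\ge n/2$. Since $r<n$, the left
side of \eqref{key} is positive, so some $B_0$ with $w_{B_0}>0$ is bad for $S$.

If $B$ is bad for some basis, then that basis contains exactly one $B$-pair, and so
$n/2\le r\le n/e_B+1$. This is impossible for $n=5$, and for $n\ge7$ it forces $e_B=2$. Thus $n$
is even, whence $n\ge14$.

Let $\sigma$ generate $I_{B_0}$ and put $j=\sigma(1)$. Let $\Phi$ be the union of the $r-2$ orbits
of $\sigma$ that meet $S\setminus\{1,j\}$. Its complement has at most $4$ elements. Form a random
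set $S'$ consisting of $1$, $j$ and one element from each of these orbits, chosen uniformly and
independently. By (iv), $S'$ is a basis. We take expectations in \eqref{key}, writing
$\ell'=\ell-h_j$. The left side has expectation at least $\ell'/2$.

If $B$ is bad for $S'$ with partner $j$, then $I_B=\langle\sigma\rangle$. Apply (ii) to the
$n/2-1\ge6$ orbits of $\sigma$ other than $\{1,j\}$. It shows that all $B$ with
$I_B=\langle\sigma\rangle$ have total weight at most $\ell'/6$. In particular $\ell'>0$.

If $B$ is bad for $S'$ with partner $i\in\Phi$, then $I_B$ is generated by the unique $\tau\in G$
with $\tau(1)=i$, and $\tau$ is an involution different from $\sigma$. Moreover $i\in S'$, and
$S'$ contains no orbit of $\tau$ other than $\{1,i\}$. At least $n/2-5\ge2$ orbits of $\tau$ lie
in $\Phi\setminus\{i,\sigma(i)\}$; fix two of them. Each lies in $S'$ with probability $1/4$.
These two events are either independent or mutually exclusive, and they are jointly independent of
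the event $i\in S'$. So $i$ occurs as a partner with probability at most
$\frac12\cdot\frac9{16}$. When it does, the corresponding $B$ have total weight at most $h_i$, by
(ii).

Altogether \eqref{key} gives
\[\frac{\ell'}2\le\frac{\ell'}6+\frac{9\ell'}{32}=\frac{43}{96}\,\ell',\]
which is a contradiction. \qed

\subsection{Proof of Theorem \ref{galois}}
We have $\ind(G)\ge n/2>2$, so Theorem \ref{main} applies. As $P_0$ is homogeneous, it suffices to
prove the following: each proper closed subset of $(\bP^1)^n/G$ contains $O(X^{2-\delta})$
$G$-points of height at most $X$, for some $\delta>0$.

We use induction on the dimension, the case of dimension $0$ being clear. Replace the subset by the
closure of its $G$-points, and let $Y$ be a component of positive dimension. By Proposition
\ref{fujita} there is a rational $1\le t<2$ for which $K+tL$ is big on a smooth model of $Y$. By
Corollary \ref{proj}, some dense open subset of $Y$ contains $O(X^{1+t/2})$ rational points of
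height at most $X$. The induction hypothesis applies to its complement, and the proof is
complete. \qed

\end{document}
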